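\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{thlett}{Theorem}
\renewcommand{\thethlett}{\Alph{thlett}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}

\title{A hyperelliptic proof that all homology 3-spheres\\ are $J_4$-equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Faes: the Casson invariant maps $J_4$, the fourth
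term of the Johnson filtration, onto $\Z$ in every genus $g\geq 2$, and any two homology
3-spheres are $J_4$-equivalent. We write down an element of $J_3$ with Casson invariant $1$
which comes from a braid on five strands. The hyperelliptic symmetry then forces it to lie
in $J_4$. No value of the third Johnson homomorphism has to be computed, and the one identity
that we need is checked by hand.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If we cut an oriented homology 3-sphere along a Heegaard surface and reglue it by an element
of the Torelli group, we get another homology 3-sphere. Two homology 3-spheres are
\emph{$J_k$-equivalent} when they are related in this way by an element of the $k$-th term of
the Johnson filtration. There is a single equivalence class for $k=2$ by Morita \cite{mor89},
for $k=3$ by Pitsch \cite{pit}, and for $k=4$ by Faes \cite{faes}. The last result is
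optimal, since Pitsch and Riba \cite{PR} showed that the Poincar\'e sphere is not
$J_5$-equivalent to $S^3$. Our purpose is to simplify the proof for $k=4$.

We begin with some notation. Let $\Sigma=\Sigma_{g,1}$ be the compact oriented surface of
genus $g$ with connected boundary, and let $\M$ be the group of isotopy classes of its
homeomorphisms fixing $\partial\Sigma$ pointwise. Put $\pi:=\pi_1(\Sigma)$, with base point on
the boundary, and $H:=H_1(\Sigma;\Z)$, with intersection form $\omega$. We write
$\Gamma_1\pi=\pi$ and $\Gamma_{k+1}\pi=[\Gamma_k\pi,\pi]$. The quotient
$\Lie_k:=\Gamma_k\pi/\Gamma_{k+1}\pi$ is the degree $k$ part of the free Lie ring on $H$; it
is torsion-free, and $\Lie_2=\Lambda^2H$. The \emph{Johnson filtration} consists of the
kernels $J_k$ of the actions of $\M$ on the groups $\pi/\Gamma_{k+1}\pi$. It starts with the
Torelli group $\I:=J_1$ and with $\K:=J_2$. The \emph{Johnson homomorphism}
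\[
\tau_k: J_k\longrightarrow \Hom(H,\Lie_{k+1}),\qquad
\tau_k(f)([y]):=[f(y)y^{-1}]\quad(y\in\pi),
\]
has kernel $J_{k+1}$, and satisfies $\tau_k(hfh^{-1})=h_*\circ\tau_k(f)\circ h_*^{-1}$ for
all $h\in\M$. We denote by $T_\gamma$ the right Dehn twist along a simple closed curve
$\gamma$. If $\gamma$ is the boundary of a subsurface of genus $h$, we call it a
\emph{bounding curve of genus $h$}.

Let $j:\Sigma\to S^3$ be an embedding whose image is a Heegaard surface minus an open disk.
For $f\in\I$, let $S^3_{j,f}$ be the result of regluing $S^3$ along $j(\Sigma)$ by $f$, and
let $\lambda_j(f):=\lambda(S^3_{j,f})\in\Z$ be its Casson invariant. Morita
\cite{mor89,mor91} proved that $\lambda_j$ is a homomorphism on $\K$, and that there is a
homomorphism $d:\K\to\Z$, the \emph{core of the Casson invariant}, such that
\begin{equation}\label{eqcore}
d(T_\gamma)=4h(h-1)\ \text{ for every bounding curve $\gamma$ of genus $h$},
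\qquad \lambda_j=-\frac{d}{24}\ \text{ on } J_3.
\end{equation}
(We take the sign conventions of \cite{faes}; they have no effect on the two theorems below.)
In particular the restriction of $\lambda_j$ to $J_3$ does not depend on $j$, and we denote it
by $\lambda$. Here are the results that we reprove.

\begin{thlett}[Faes]\label{thA}
In every genus $g\geq2$, we have $\lambda(J_4)=\Z$.
\end{thlett}

\begin{thlett}[Faes]\label{thB}
Any two homology 3-spheres are $J_4$-equivalent. In particular, each of them is the result of
regluing some Heegaard splitting of $S^3$ by an element of $J_4$.
\end{thlett}

The proof of Theorem \ref{thA} in \cite{faes} starts from a relation among the values of
$\tau_2$ on twists along bounding curves in genus $2$, found by Massuyeau and Meilhan
\cite{MM} after a claim of Morita. This relation is lifted to an element $\psi\in J_3$ with
$\lambda(\psi)=1$. The value $\tau_3(\psi)$ is then found by a computer, using a symplectic
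expansion and the Kawazumi--Kuno formula for Dehn twists. Finally, this value is decomposed
into brackets of tree diagrams, so that it can be cancelled by an element of $[\K,\I]$. (For
$g\geq3$, such a cancellation is now known to be possible for every element of $J_3$, by work
of Faes, Massuyeau and Sato \cite[Corollary 4.6]{FMS}. We do not use this.)

We avoid all the steps involving $\tau_3$ by working in the image of the braid group $B_5$.
The center of this group contains an element acting as $-1$ on $H$, so the Johnson
homomorphisms of odd degree vanish there. This parity argument is well known: see Watanabe
\cite{wat}, and see Kordek and Margalit \cite{KM} for a study of $\tau_2$ on hyperelliptic
mapping classes. Our contribution is to find a relation of the Morita--Massuyeau--Meilhan type
\emph{inside} the braid group. It is invariant under a rotation of order five, which makes it
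quick to verify. The outcome is the closed formula
\begin{equation}\label{eqintro}
\varphi=\delta^{-35}\,\big(T_{\gamma_1}^{2}\,T_{\gamma_2}\,T_{\gamma_3}^{-1}\,\delta\big)^5
\end{equation}
for an element of $J_4$ with $\lambda(\varphi)=1$. Here $\delta$ is the product of the twists
along a chain of four curves, and $\gamma_1,\gamma_2,\gamma_3$ are bounding curves of
genus~$1$. Besides standard facts, we rely on two earlier results, both of which are also used
in \cite{faes}: Morita's formula \eqref{eqcore} and, for Theorem \ref{thB} only, Habiro's
classification of homology 3-spheres up to $Y_4$-equivalence.

Section \ref{sec2} contains the construction of $\varphi$ and the proof of Theorem \ref{thA}.
In Section \ref{sec3} we deduce Theorem \ref{thB}.

\section{A hyperelliptic element of $J_4$}\label{sec2}

Until the proof of Theorem \ref{thA}, we take $\Sigma=\Sigma_{2,1}$. Mapping classes are
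composed from right to left. We fix the sign of $\omega$ by requiring that the twist along a
curve of class $e$ act on $H$ by $x\mapsto x+\omega(e,x)e$.

\subsection{The braid group and the parity argument}

We view $\Sigma$ as a regular neighborhood of a chain of simple closed curves
$c_1,c_2,c_3,c_4$: consecutive curves meet transversally in one point, and the other pairs are
disjoint. Set
\[
t_i:=T_{c_i},\qquad G:=\langle t_1,t_2,t_3,t_4\rangle\subset\M,\qquad \delta:=t_1t_2t_3t_4 .
\]
The $t_i$ satisfy the relations of the braid group $B_5$, and $\delta^5$ is the image of the
full twist. Hence $\delta^5$ is central in $G$. Let $\gamma_1$ be the boundary of a regular
neighborhood of $c_1\cup c_2$, and let $\partial$ be a curve parallel to $\partial\Sigma$.
These are bounding curves of genus $1$ and $2$, and the chain relations read
\begin{equation}\label{eqchain}
T_{\gamma_1}=(t_1t_2)^6,\qquad T_\partial=\delta^{10}.
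\end{equation}
These classical facts can be found in \cite[Chapters 3, 4 and 9]{FM}.

Orient the curves $c_i$ so that their classes $e_i$, which form a basis of $H$, satisfy
$\omega(e_i,e_{i+1})=1$ for $i=1,2,3$. Then
\begin{equation}\label{eqaction}
t_i(e_{i+1})=e_{i+1}+e_i,\qquad t_{i+1}(e_i)=e_i-e_{i+1},\qquad
t_i(e_l)=e_l\ \text{ if } |i-l|\neq1 .
\end{equation}
It follows that $\delta(e_i)=-e_{i+1}$ for $i=1,2,3$, and that
$\delta(e_4)=e_1+e_2+e_3+e_4$. So, with $e_0:=-(e_1+e_2+e_3+e_4)$, we have
\begin{equation}\label{eqrot}
\delta(e_i)=-e_{i+1}\qquad\text{for all } i\in\Z/5\Z .
\end{equation}

\begin{lemma}\label{lemparity}
We have $G\cap J_3\subset J_4$.
\end{lemma}

\begin{proof}
By \eqref{eqrot}, $\delta^5$ acts as $-1$ on $H$, and therefore as $+1$ on $\Lie_4$. For
$f\in G\cap J_3$, we get
\[
\tau_3(f)=\tau_3(\delta^5f\delta^{-5})=-\tau_3(f).
\]
As $\Hom(H,\Lie_4)$ is torsion-free, $\tau_3(f)=0$.
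\end{proof}

\subsection{Products of twists lying in $J_3$}

To a curve $\gamma$ bounding a subsurface $F$ of genus $h$, we attach the bivector
\[
w_\gamma:=\sum_{i=1}^h a_i\wedge b_i\in\Lambda^2H,
\]
where $(a_i,b_i)$ is a symplectic basis of $H_1(F)$. It is dual to the intersection form of
$F$, so it does not depend on the basis, and $w_{f(\gamma)}=f_*(w_\gamma)$ for $f\in\M$. We
multiply bivectors in the symmetric algebra of $\Lambda^2H$, whose degree $2$ part
$S^2(\Lambda^2H)$ contains the Pl\"ucker element
\[
\Pi:=(e_1\wedge e_2)(e_3\wedge e_4)-(e_1\wedge e_3)(e_2\wedge e_4)
+(e_1\wedge e_4)(e_2\wedge e_3).
\]
The next lemma is a form of Morita's computation of $\tau_2(T_\gamma)$ in \cite{mor89}. We
include the proof.

\begin{lemma}\label{lemJ3}
Let $\kappa_1,\dots,\kappa_m$ be bounding curves and $n_1,\dots,n_m$ integers. If
$\sum_r n_r w_{\kappa_r}^2\in\Z\,\Pi$, then
$T_{\kappa_1}^{n_1}\cdots T_{\kappa_m}^{n_m}\in J_3$.
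\end{lemma}

\begin{proof}
Let bivectors act on $H$ by $(a\wedge b)(x):=\omega(x,b)a-\omega(x,a)b$, and define a
homomorphism
\[
\Phi:S^2(\Lambda^2H)\longrightarrow\Hom(H,\Lie_3),\qquad
\Phi(vw)(x):=[v,w(x)]+[w,v(x)].
\]
In $\Phi(\Pi)(x)$, the coefficient of $\omega(x,e_4)$ is
$[[e_1,e_2],e_3]+[[e_3,e_1],e_2]+[[e_2,e_3],e_1]$, which is zero by the Jacobi identity. Since
$\Pi$ is alternating in $e_1,\dots,e_4$, the three other coefficients vanish as well. Thus
$\Phi(\Pi)=0$.

Now let $\gamma$ bound a subsurface $F$ of genus $h$. Then $x\mapsto w_\gamma(x)$ is the
$\omega$-orthogonal projection of $H$ onto $H_1(F)$. Join $\gamma$ to the base point by an arc
outside $F$. Choose a basis of $\pi$ made of a standard basis
$(\alpha_i,\beta_i)_{i\leq h}$ of $\pi_1(F)$ and of loops disjoint from $F$. The curve
$\gamma$ is represented by $z=\prod_i[\alpha_i,\beta_i]$, whose class in $\Lie_2$ is
$w_\gamma$. The twist $T_\gamma$ conjugates the $\alpha_i$ and $\beta_i$ by $z^\epsilon$ and
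fixes the other generators; the sign $\epsilon=\pm1$ depends on orientation conventions, but
not on $\gamma$. Hence $T_\gamma\in J_2$ and
$\tau_2(T_\gamma)(x)=\epsilon\,[w_\gamma,w_\gamma(x)]$, that is,
$2\tau_2(T_\gamma)=\epsilon\,\Phi(w_\gamma^2)$. Consequently
\[
2\,\tau_2\big(T_{\kappa_1}^{n_1}\cdots T_{\kappa_m}^{n_m}\big)
=\epsilon\,\Phi\Big(\sum_r n_rw_{\kappa_r}^2\Big)=0,
\]
and we conclude because $\Hom(H,\Lie_3)$ is torsion-free.
\end{proof}

\subsection{A relation with five-fold symmetry}

Define two more bounding curves of genus $1$ by
\[
\gamma_2:=t_3(\gamma_1),\qquad \gamma_3:=t_4^{-1}(\gamma_2),
\]
and write $w_r:=w_{\gamma_r}$. By \eqref{eqaction}, we have
\[
w_1=e_1\wedge e_2,\qquad w_2=e_1\wedge(e_2-e_3),\qquad w_3=e_1\wedge(e_2-e_3-e_4).
\]
The pairs $(e_1,e_2)$ and $(e_1+e_3,e_4)$ form a symplectic basis of $H$, so that
\[
w_\partial=e_1\wedge e_2+(e_1+e_3)\wedge e_4 .
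\]
Let $N$ be the endomorphism $1+\delta_*+\dots+\delta_*^4$ of $S^2(\Lambda^2H)$.

\begin{lemma}\label{lemrel}
We have $N(2w_1^2+w_2^2-w_3^2)-3w_\partial^2=-2\,\Pi$.
\end{lemma}

\begin{proof}
All indices $i$ run through $\Z/5\Z$. Put $x_i:=e_i\wedge e_{i+2}$. Taking the exterior
product of $e_i$ with $e_0+\dots+e_4=0$ gives
$e_i\wedge e_{i+1}+x_i=e_{i-1}\wedge e_i+x_{i-2}$. Therefore
\[
p:=e_i\wedge e_{i+1}+x_{i-1}+x_i
\]
does not depend on $i$. By \eqref{eqrot}, $\delta$ fixes $p$ and sends $x_i$ to $x_{i+1}$. Set
$s:=\sum_i x_i$ and $q_k:=\sum_i x_ix_{i+k}$. As $e_1\wedge e_4=-x_4$, our four bivectors are
\[
w_1=p-x_0-x_1,\qquad w_2=p-x_0-2x_1,\qquad w_3=p-x_0-2x_1+x_4,\qquad w_\partial=2p-s,
\]
and the Pl\"ucker element is
\[
\Pi=(p-x_0-x_1)(p-x_2-x_3)-x_1x_2-x_4(p-x_1-x_2)=p^2-ps+q_2 .
\]
Using $N(p^2)=5p^2$, $N(px_i)=ps$ and $N(x_ix_{i+k})=q_k$, we expand the squares:
\begin{align*}
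N(w_1^2)&=5p^2-4ps+2q_0+2q_1,\\
N(w_2^2)&=5p^2-6ps+5q_0+4q_1,\\
N(w_3^2)&=5p^2-4ps+6q_0+2q_1-4q_2,\\
w_\partial^2&=4p^2-4ps+\phantom{1}q_0+2q_1+2q_2 .
\end{align*}
The sum of these four lines with coefficients $2,1,-1,-3$ is $-2p^2+2ps-2q_2=-2\,\Pi$.
\end{proof}

\subsection{The map $\varphi$ and its Casson invariant}

We now define
\begin{equation}\label{eqphi}
\varphi:=T_\partial^{-3}\ \prod_{i=0}^{4}
\Big(T_{\delta^i(\gamma_1)}^{2}\,T_{\delta^i(\gamma_2)}\,T_{\delta^i(\gamma_3)}^{-1}\Big),
\end{equation}
with $i$ increasing from left to right. Since $T_{f(\gamma)}=fT_\gamma f^{-1}$, the relations
\eqref{eqchain} show that all the twists in this product belong to $G$, and that
\eqref{eqphi} agrees with \eqref{eqintro}.

\begin{propo}\label{propphi}
The map $\varphi$ belongs to $J_4$.
\end{propo}

\begin{proof}
We have $\sum_{i=0}^4w_{\delta^i(\gamma_r)}^2=N(w_r^2)$ for $r=1,2,3$, so Lemmas \ref{lemJ3}
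and \ref{lemrel} give $\varphi\in J_3$. As $\varphi\in G$, Lemma \ref{lemparity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $g\geq2$. Write $\Sigma_{g,1}$ as the boundary connected sum of $\Sigma_{2,1}$ and
$\Sigma_{g-2,1}$, and extend $\varphi$ by the identity. Then
$\pi=\pi_1(\Sigma_{2,1})*\pi_1(\Sigma_{g-2,1})$. The extended map fixes the second factor, and
it fixes the first one modulo $\Gamma_5\pi$ by Proposition \ref{propphi}. So it lies in $J_4$.
In \eqref{eqphi}, the curve $\partial$ has genus $2$ and all the other curves have genus $1$.
By \eqref{eqcore}, we get
\[
d(\varphi)=-3\cdot8=-24,\qquad\text{hence}\qquad
\lambda(\varphi^n)=n\ \text{ for all } n\in\Z. \qedhere
\]
\end{proof}

\begin{rem}
The two non-commutator properties of the element built in \cite{faes} hold for $\varphi$, for
the same reasons. No non-zero power of $\varphi$ lies in $[\K,\M]$, because $d$ is invariant
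under conjugation \cite{mor91}. Moreover $\varphi\notin[\I,\I]$, because the reduction of
$\lambda_j$ modulo $2$, which is the Rochlin invariant, is a homomorphism on $\I$ \cite{BC}.
\end{rem}

\section{The $J_4$-equivalence among homology 3-spheres}\label{sec3}

It remains to pass from Theorem \ref{thA} to Theorem \ref{thB}. The method is that of
Massuyeau and Meilhan \cite[Remark 6.4]{MM} for $J_3$, which Faes applied to $J_4$.

\begin{definition}
Two oriented homology 3-spheres $M$ and $M'$ are \emph{$J_k$-equivalent} (resp.\
\emph{$Y_k$-equivalent}) if $M'$ is obtained, up to orientation-preserving homeomorphism, by
cutting $M$ along an embedded copy of some $\Sigma_{g,1}$ and regluing by an element of $J_k$
(resp.\ of $\Gamma_k\I$).
\end{definition}

Both are equivalence relations, and they are unchanged if the surface is required to be a
Heegaard surface minus a disk \cite[Section 2.1 and Lemma 2.1]{MM}. Since
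$\Gamma_k\I\subset J_k$, two $Y_k$-equivalent homology 3-spheres are $J_k$-equivalent. We use
the following result from \cite[Section 8]{hab}; see also the survey \cite{mas}.

\begin{theorem}[Habiro]\label{thhab}
Two homology 3-spheres are $Y_4$-equivalent if and only if their Casson invariants are equal.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $M$ be a homology 3-sphere and $n:=\lambda(M)$. Embed $\Sigma_{2,1}$ by a map $j$ in the
genus $2$ Heegaard surface of $S^3$, and put $P:=S^3_{j,\varphi^n}$. Since $\varphi^n\in J_4$,
the manifold $P$ is $J_4$-equivalent to $S^3$. Since $\lambda(P)=n=\lambda(M)$, Theorem
\ref{thhab} shows that $P$ is $Y_4$-equivalent, hence $J_4$-equivalent, to $M$. So every
homology 3-sphere is $J_4$-equivalent to $S^3$, and the theorem follows.
\end{proof}

\end{document}
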